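\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{fact}[defi]{Fact}
\newtheorem*{maintheo}{Main Theorem}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Sus}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ac}{\text{\textexclamdown}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\BarC}{\operatorname{Bar}}
\newcommand{\Cobar}{\operatorname{Cobar}}

\title{From face chains to cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The Alexander--Whitney diagonal of a simplex and the Serre diagonal of a cube are sums over pairs of faces $F_1\le F_2$. To find the higher structure behind such formulas, Arkhipov and Poliakova \cite{AP} assembled all chains $F_1\le\dots\le F_n$ of faces of a directed polytope $P$ into a colored operad $\Op_P$, graded by a number called the \emph{excess}. They conjectured that $\Op_P$ is Koszul and Koszul self-dual whenever $P$ is \emph{short}, meaning that nontrivial chains have positive excess. Their main theorem confirms this for simplices, their products, and polygons. We give a new proof, which also covers prisms over polygons.

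\begin{maintheo}
Let $P$ be a product of directed simplices (for instance a simplex or a cube), a directed polygon, or a product of one directed polygon with directed simplices. Over any field, $\Op_P$ is quadratic, Koszul and Koszul self-dual. Its Poincar\'e--Hilbert endomorphism has the involutive property.
\end{maintheo}

The only earlier proof known to us is that of \cite{AP}. It lists generators, then five families of relations for simplices and nine for polygons. In each case it chooses a monomial order and reduces trees to normal forms, to obtain a quadratic Gr\"obner basis. We need none of this, because \emph{each component of the Koszul complex of $\Op_P$ is the augmented chain complex of a convex polytope}. There are three steps.
\begin{itemize}
\item Let the linear function $\ell$ direct the edges. To a chain we attach the cone of sequences of linear functions $\xi_1,\dots,\xi_n$ such that $\xi_j$ is maximal on $F_j$ and $\xi_{j+1}-\xi_j$ is a nonnegative multiple of $\ell$.
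\item Suppose that $P$ is short and that these inequalities can always be satisfied strictly. Then the dimension of the cone is the excess, and its faces are the factorizations of the chain in $\Op_P$. Koszulity and self-duality follow together.
\item For simplices and polygons we write down a strict solution.
\end{itemize}
Orienting the cones supplies the signs, which are left implicit in \cite{AP}. The method also leads to a counterexample to the general conjecture.

Several ideas are borrowed. Moving a linear function along a line is parametric linear programming \cite{GS}. Our strict solvability is a variant of the coherence of cellular strings of Billera and Sturmfels \cite{BS}, who treated simplices and cubes; see \cite{EJLM,MMW} for other polytopes whose strings are all coherent. For $n=2$ the same condition underlies the displacement rule of \cite{FS} and the diagonals of \cite{MTTV,LA}. Koszulity of set operads was related to posets of factorizations by Vallette \cite{Va}, and faces of secondary polytopes were used to build homotopy algebras in \cite{KKS}. The unary part of $\Op_P$ is the incidence algebra of the face poset, whose Koszulity and self-duality are in \cite{Ya}. What we add is to keep the gaps $\xi_{j+1}-\xi_j$ as coordinates and to let them vanish. This turns the excess into a dimension and operadic composition into a face relation.

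Section 1 fixes the conventions and recalls the Koszul complex criterion. Section 2 constructs the cones and proves the general theorem. Sections 3 and 4 check its hypotheses for products of simplices and for polygons. Section 5, which is not needed for the Main Theorem, contains the counterexample. No result of \cite{AP} is used.

\section{Colored operads, face chains and duality}

\subsection{Koszul duality}
Operads and cooperads are non-symmetric and colored, over a field $k$, with nothing in arity $0$. They carry a nonnegative \emph{weight} grading, and weight $0$ is spanned by the identities. We write $\odot$ for the composition product and $\boxtimes$ for the aritywise tensor product.

The sign operad $\Sus$ has one basis element $\mu_n$ in each arity $n\ge1$, of homological degree $1-n$, with $\mu_m\circ_i\mu_r=(-1)^{(r-1)(i-1)}\mu_{m+r-1}$. A quadratic operad $\Op$ has a Koszul dual cooperad $\Op^{\ac}\subset\BarC(\Op)$, and is \emph{Koszul} if this inclusion is a quasi-isomorphism. Its quadratic dual $\Op^!$ is determined by $(\Op^{\ac})^*\cong\Sus\boxtimes\Op^!$. We use the standard criterion \cite[\S\S6.6, 7.3, 7.4]{LV}.

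\begin{fact}\label{criterion}
Let $\Op$ be an operad in homological degree $0$, and let $\Co$ be a cooperad whose homological degree equals its weight, both with zero differential. Let $\kappa\colon\Co\to\Op$ map weight $1$ to weight $1$ and vanish in other weights. Define $\partial$ on $\Co\odot\Op$ by splitting the left factor into two pieces, applying $\kappa$ to the piece farther from the root, and composing the result with the right factor. Suppose that $\partial^2=0$ and that this \emph{Koszul complex} is exact in positive weights. Then $\Op$ is quadratic with generators in weight $1$, it is Koszul, and $\Op^{\ac}\cong\Co$.
\end{fact}

\begin{proof}
As \cite{LV} has one color, we recall the argument, in which colors play no role. The equation $\partial^2=0$ says that $\kappa$ is a twisting morphism. So it induces maps $\Cobar(\Co)\to\Op$ and $\Co\to\BarC(\Op)$, and maps of twisted complexes
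\[
\Co\odot\Cobar(\Co)\longrightarrow\Co\odot\Op\longrightarrow\BarC(\Op)\odot\Op .
\]
The outer complexes are always exact in positive weights. Indeed, after filtering by the number of vertices of positive weight, the differential only moves a vertex from the left factor to the right one. Each labelled tree then spans a tensor power of $k\xrightarrow{\sim}k$, with one factor for the root in the first complex and one for each top vertex in the last.

Thus both arrows are quasi-isomorphisms. In total weight $w$, filter by the weight of the left factor. By induction on $w$ and the K\"unneth formula, each arrow is a quasi-isomorphism on all graded pieces but one, and hence on that one too. The exceptional piece is the weight $w$ part of $\Cobar(\Co)\to\Op$, respectively of $\Co\to\BarC(\Op)$. Now $\Op=H_0\Cobar(\Co)$ is a quadratic presentation. Also, the homology of $\BarC(\Op)$ is $\Co$ and lies where degree equals weight, and that part of the homology is $\Op^{\ac}$.
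\end{proof}

\subsection{The operad of face chains}
Let $P$ be a convex polytope, and let $\ell$ be a linear function that is nonconstant on every edge. Direct the edges so that $\ell$ increases. Every nonempty face $F$ has a source $\min F$ and a sink $\max F$, and every vertex of $F$ lies on a directed path between them. Write $F\le G$ if a directed path, possibly of length $0$, leads from $\max F$ to $\min G$.\footnote{This is the relation used in the proofs of \cite{AP} and stated in \cite{Po}. The printed definition in \cite{AP} interchanges $\min$ and $\max$.} This relation is transitive. Abstract directions are allowed in \cite{AP}, but we will see that for the polytopes of the Main Theorem they all come from linear functions.

\begin{defi}[\cite{AP}]
A \emph{chain} $c=(F_1,\dots,F_n;F)$ consists of an output face $F$ and input faces $F_1\le\dots\le F_n$ contained in $F$, where $n\ge1$. Its \emph{inner degree} and \emph{excess} are
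\[
p(c)=\dim F-\sum_j\dim F_j,\qquad e(c)=p(c)+n-1 .
\]
The chains $(F;F)$ are \emph{trivial}, and $P$ is \emph{short} if all other chains have positive excess. The operad $\Op_P$ has the faces as colors and the chains as a basis. The composite $d\circ_i g$ substitutes the inputs of $g$ for the $i$th input of $d$, which must be the output of $g$.
\end{defi}

Both $p$ and $e$ are additive under composition. For short $P$ we take $e$ as the weight, and we put $\Op_P$ in homological degree $0$.

A \emph{factorization} of $c$ is an expression $c=d\circ(g_1,\dots,g_m)$, with trivial chains allowed. Equivalently, it is a division of the inputs of $c$ into $m$ consecutive nonempty blocks, together with a chain $d=(G_1,\dots,G_m;F)$ such that $G_j$ contains the faces of the $j$th block.

Quadratic duality sends an $n$-ary generator of degree $0$ to one of cohomological degree $2-n$, which is the inner degree of a chain of excess $1$. So to state self-duality with signs, we make the inner grading obey the Koszul sign rule. Let $L_F$ be a line in cohomological degree $\dim F$, with a chosen generator. Let $\Op_P^{\gr}$ be the operad in which a chain is the map $L_{F_1}\otimes\dots\otimes L_{F_n}\to L_F$ matching the generators. This is just $\Op_P$ with each color $F$ shifted by $\dim F$. \emph{Self-duality} means $\Op_P^!\cong\Op_P^{\gr}$, that is,
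\[
\Op_P^{\ac}\cong\Co_P:=(\Sus\boxtimes\Op_P^{\gr})^* .
\]
The cooperad $\Co_P$ has a basis $c^*$, in homological degree $e(c)$. Let $c=d\circ_i g$, where $d=(G_1,\dots,G_m;F)$ and $g$ has $r$ inputs. The coefficient of $d^*\circ_i g^*$ in the splitting of $c^*$ is
\begin{equation}\label{sign}
\varepsilon(d,i,g)=(-1)^{(r-1)(i-1)+(r-1)p(d)+a\,p(g)},\qquad a=\sum_{j<i}\dim G_j .
\end{equation}
The three terms come from $\Sus$, from $\boxtimes$ and from $\Op_P^{\gr}$. (If tensor products are dualized with a sign, rescale $c^*$ by $(-1)^{e(c)(e(c)-1)/2}$.)

\section{Main construction}

\subsection{Cone of a chain}
Let $W_F$ be the space of real affine functions on $F$ modulo constants. For $\xi\in W_F$, let $F^\xi$ be the face of $F$ on which $\xi$ is maximal.

\begin{lem}\label{order}
If $\tau>0$, then $F^\xi\le F^{\xi+\tau\ell}$.
\end{lem}

\begin{proof}
Put $G(s)=F^{\xi+s\ell}$. For $s'$ slightly below $s$ we have $G(s')=\min G(s)$, so $G(s')\le G(s)$. For $s'$ slightly above $s$ we have $G(s')=\max G(s)$, so $G(s)\le G(s')$. Now use transitivity and the compactness of $[0,\tau]$.
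\end{proof}

\begin{defi}
For a chain $c=(F_1,\dots,F_n;F)$, put
\begin{align*}
A(c)&=\{(\xi,\tau)\in W_F^{\,n}\times\RR^{n-1} : \xi_{j+1}=\xi_j+\tau_j\ell\text{ for all }j<n\},\\
E(c)&=\{(\xi,\tau)\in A(c) : \text{each }\xi_j\text{ is constant on }F_j\},\\
\Sigma(c)&=\{(\xi,\tau)\in E(c) : \text{all }\tau_j\ge0\text{ and all }F^{\xi_j}\supseteq F_j\}.
\end{align*}
We call the $\tau_j$ \emph{gaps}. A \emph{witness} of $c$ is a point of $\Sigma(c)$ with all $\tau_j>0$ and all $F^{\xi_j}=F_j$. We call $P$ \emph{coherent} if every chain has a witness.
\end{defi}

\begin{lem}\label{faces}
Let $P$ be short and coherent. Then $\Sigma(c)$ is a pointed polyhedral cone of dimension $e(c)$ that spans $E(c)$. Its faces correspond bijectively to the factorizations $c=d\circ(g_1,\dots,g_m)$. The face of such a factorization is $\Sigma(d)$, embedded by repeating the $j$th function along the $j$th block, with zero gaps inside the blocks.
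\end{lem}

\begin{proof}
Inside $E(c)$, the cone is defined by the inequalities $\tau_j\ge0$ and $\xi_j(F_j)\ge\xi_j(v)$, where $v$ runs over the vertices of $F$ outside $F_j$. Two points lie in the relative interior of the same face exactly when the same inequalities are tight at them.

Given a point, cut the inputs into blocks at the positive gaps. Along a block the function $\xi_j$ does not change, and we record the face $F^{\xi_j}$. By Lemma \ref{order} the recorded faces form a chain $d$. So we obtain a factorization, which says precisely which inequalities are tight. The points that give a prescribed factorization are the witnesses of $d$, embedded as stated, and they exist by coherence. Their closure is $\Sigma(d)$. This describes the faces. The witnesses of $c$ form a nonempty open subset of $E(c)$, so the cone spans $E(c)$. The trivial chain $d=(F;F)$ gives the face $\{0\}$, so the cone is pointed.

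The space $A(c)$ has dimension $\dim F+n-1$, and $E(c)$ is cut out by $\sum\dim F_j$ equations. Hence $\dim\Sigma(c)\ge e(c)$. We prove the reverse inequality by induction on $e(c)\geq0$. If $\Sigma(c)\ne\{0\}$, it has a facet $\Sigma(d)$. Some $g_j$ is then nontrivial, so $e(d)<e(c)$ by shortness. Therefore $\dim\Sigma(c)=e(d)+1\le e(c)$.
\end{proof}

\begin{eg}
For $n=1$, the cone is the normal cone of $F_1$ in $F$. If $P$ is a point, then $\Op_P$ is the associative operad and the cone is the orthant $\RR^{n-1}_{\ge0}$. For the chain $(0,2;012)$ in a triangle we get a cone over a quadrilateral. Its rays are given by the chains $d$ with inputs $(02)$, $(0,012)$, $(01,12)$ and $(012,2)$.
\end{eg}

\subsection{Orientations}
Let $P$ be short and coherent. This subsection only concerns signs, and is not needed in characteristic $2$.

Fix a volume form $\omega_G$ on each $W_G$, with $\omega_G=1$ for a vertex. For $G\subseteq F$, let $\omega_G(\xi_j)$ be its pullback to $A(c)$ under $(\xi,\tau)\mapsto\xi_j|_G$. In the exterior algebra of $A(c)^*$, put
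\[
\theta_c=\tau_{n-1}\wedge\dots\wedge\tau_1,\qquad
\phi_c=\omega_{F_1}(\xi_1)\wedge\dots\wedge\omega_{F_n}(\xi_n).
\]
Then $\theta_c\wedge\omega_F(\xi_1)$ is a volume form on $A(c)$. The form $\phi_c$ is the product of the equations of $E(c)$, which are independent by Lemma \ref{faces}. So we can choose a form $\eta_c$ of degree $e(c)$ with
\begin{equation}\label{eta}
\theta_c\wedge\omega_F(\xi_1)=\eta_c\wedge\phi_c .
\end{equation}
Its restriction to $E(c)$ is a uniquely determined volume form, which orients $\Sigma(c)$.

For $c=d\circ_i g$ as in \eqref{sign}, we regard $A(d)$ as the subspace of $A(c)$ where the $r-1$ gaps between the inputs of $g$ vanish. Let $\rho\colon A(c)\to A(g)$ keep these gaps and restrict $\xi_i,\dots,\xi_{i+r-1}$ to $G_i$.

\begin{lem}\label{orient}
Extend $\eta_d$ arbitrarily to $A(c)$. On $E(c)$ we have
\[
\eta_c=\varepsilon(d,i,g)\,\eta_d\wedge\rho^*\eta_g .
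\]
\end{lem}

\begin{proof}
We omit $\wedge$ and $\rho^*$. Write $\theta_c=(-1)^{(r-1)(m-i)}\theta_g\theta'$ and $\phi_c=\phi'\phi_g\phi''$, where $\phi'$ collects the first $i-1$ factors and has degree $a$. On $A(d)$, the form $\theta'$ restricts to $\theta_d$, and $\phi'\,\omega_{G_i}(\xi_i)\,\phi''$ restricts to $\phi_d$. A product $\theta_g\alpha$ depends only on the restriction of $\alpha$ to $A(d)$. Applying \eqref{eta} first to $d$ and then to $g$, we get
\begin{align*}
\theta_g\,\theta'\,\omega_F(\xi_1)
&=\theta_g\,\eta_d\,\phi'\,\omega_{G_i}(\xi_i)\,\phi''\\
&=(-1)^{(r-1)(e(d)+a)}\,\eta_d\,\phi'\,\eta_g\,\phi_g\,\phi''\\
&=(-1)^{(r-1)(e(d)+a)+a\,e(g)}\,\eta_d\,\eta_g\,\phi_c .
\end{align*}
The required sign thus has exponent $(r-1)(m-i+e(d)+a)+a\,e(g)$. Substituting $e(d)=p(d)+m-1$ and $e(g)=p(g)+r-1$ gives the exponent in \eqref{sign} modulo $2$.
\end{proof}

\subsection{The Koszul complex}

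\begin{theo}\label{general}
If $P$ is short and coherent, then $\Op_P$ is quadratic, generated by the chains of excess $1$, Koszul and self-dual. In particular, $\BarC(\Op_P)$ is quasi-isomorphic to the cooperad $(\Sus\boxtimes\Op_P^{\gr})^*$.
\end{theo}

\begin{proof}
If $e(g)=1$, then $\Sigma(g)$ is a ray. Let $\sigma(g)=\pm1$ be the sign of $\eta_g$ on it, and put $\kappa(g^*)=\sigma(g)\,g$.

The space $\Co_P\odot\Op_P$ is a direct sum over chains $c$. The summand of $c$ has as a basis the factorizations $c=d\circ(g_1,\dots,g_m)$, placed in degree $e(d)$. By Lemma \ref{faces}, these are the faces $\Sigma(d)$ of $\Sigma(c)$, graded by dimension. The value of $\partial$ on such a basis element has one term for each expression $d=d'\circ_i g$ with $e(g)=1$, that is, for each facet $\Sigma(d')$ of $\Sigma(d)$. The coefficient of this term is
\[
\delta=(-1)^{e(d')}\,\varepsilon(d',i,g)\,\sigma(g),
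\]
where the first sign comes from moving $\kappa$ past $(d')^*$.

The map $\rho$ sends $\Sigma(d)$ into $\Sigma(g)$ and $\Sigma(d')$ to $0$. So the linear form $\lambda=\sigma(g)\rho^*\eta_g$ is nonnegative on $\Sigma(d)$ and zero on the facet. Lemma \ref{orient} says that $\eta_d=\delta\,\lambda\wedge\eta_{d'}$ on $E(d)$. Thus $\delta$ is the incidence number of the facet, with the inward direction taken first.

For nontrivial $c$, a cross-section of the pointed cone $\Sigma(c)$ is a nonempty convex polytope. We have shown that the summand of $c$ is its augmented cellular chain complex, shifted by one. Hence $\partial^2=0$ and the summand is exact, and Fact \ref{criterion} applies.
\end{proof}

\begin{rem}
In \cite{AP}, self-duality is checked in the following sign-free form: each quadratic component has exactly two tree monomials, and the one relation is their difference. This is also visible here. The monomials that compose to a chain $c$ of excess $2$ are the two rays of the plane cone $\Sigma(c)$.
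\end{rem}

The \emph{Poincar\'e--Hilbert endomorphism} $f$ acts on power series over $\mathbb{Z}[[t]]$ in non-commuting variables indexed by the faces. It fixes $t$, and
\[
f(F)=\sum_{c=(F_1,\dots,F_n;F)}t^{e(c)}F_1\cdots F_n .
\]
Let $I$ be the substitution $t\mapsto-t$.\footnote{In \cite{AP}, $I$ also negates the faces. Modulo $2$ this makes no difference. Over $\mathbb{Z}$ that sign has to be dropped, as the point, with $f(x)=x/(1-tx)$, already shows.}

\begin{cor}[Involutive property]\label{involution}
If $P$ is short and coherent, then $f\circ I$ is an involution.
\end{cor}

\begin{proof}
The coefficient of $F_1\cdots F_n$ in $(f\circ I)^2(F)$ vanishes unless $c=(F_1,\dots,F_n;F)$ is a chain. In that case it is $t^{e(c)}\sum(-1)^{e(d)}$, summed over the faces $\Sigma(d)$ of $\Sigma(c)$. By Euler's relation this is $0$ for nontrivial $c$, and it is $1$ for trivial $c$.
\end{proof}

\section{First application: simplices and their products}

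An acyclic orientation of the edges of a simplex is a linear order on its vertices. An affine function on a simplex can take arbitrary values at the vertices, so every such orientation comes from some $\ell$. A product is directed by the sum of the functions directing its factors.

\begin{lem}\label{simplex}
A chain $c=(F_1,\dots,F_n;F)$ in a simplex has $p(c)\ge0$, and it has a witness with any prescribed positive gaps.
\end{lem}

\begin{proof}
Choose $t_1<\dots<t_n$ with the prescribed gaps as differences. Let $u_0<\dots<u_q$ be the vertices that occur in the inputs. Each $F_i$ is spanned by consecutive $u$'s. Each step from $u_{j-1}$ to $u_j$ either lies in exactly one $F_i$, or leads from $\max F_i$ to $\min F_{i+1}$ for exactly one $i$. In particular $\sum\dim F_i\le q\le\dim F$.

Put $s_j=t_i$ in the first case and $s_j=(t_i+t_{i+1})/2$ in the second. Define $\xi\in W_F$ by
\[
\xi(u_j)-\xi(u_{j-1})=-s_j\bigl(\ell(u_j)-\ell(u_{j-1})\bigr),
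\]
with sufficiently negative values at the other vertices of $F$. The increment of $\xi+t_i\ell$ at the $j$th step has the sign of $t_i-s_j$. It is positive before $F_i$, zero along $F_i$ and negative after $F_i$. So the functions $\xi_i=\xi+t_i\ell$ form a witness.
\end{proof}

\begin{lem}\label{product}
If $Q$ is short and coherent and $\Delta$ is a simplex, then $Q\times\Delta$ is short and coherent.
\end{lem}

\begin{proof}
A chain $c$ projects to chains $c'$ in $Q$ and $c''$ in $\Delta$, and $e(c)=e(c')+p(c'')$. Both terms are nonnegative. If both vanish, then $c'$ is trivial, so $n=1$, and then $c''$ is trivial too. This proves shortness. For coherence, take a witness of $c'$ and a witness of $c''$ with the same gaps, and add the functions.
\end{proof}

A point is clearly short and coherent, so induction gives the following.

\begin{cor}\label{products}
Simplices, cubes and all products of simplices are short and coherent.
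\end{cor}

\section{Second application: polygons}

The boundary of a directed polygon consists of two directed paths from the source to the sink. The operad depends only on the face poset and the directions. So we may put the source at $(-1,0)$, the sink at $(1,0)$, and the other vertices of the two paths on the upper and lower unit semicircles, and take $\ell=x$.

\begin{lem}\label{polygon}
A directed polygon $P$ is short and coherent.
\end{lem}

\begin{proof}
Chains whose output is a vertex or an edge are covered by Corollary \ref{products}. Let $c$ have output $P$. If $P$ is also an input, then the earlier inputs equal the source and the later ones equal the sink. Then $e(c)=n-1$, and suitable multiples of $\ell$ form a witness.

Otherwise all inputs are vertices or edges, so $e(c)\ge1$. They lie on one of the two paths, say the upper one, since a directed path cannot pass from one side to the other. As $s$ runs through $\RR$, the face $P^{y+sx}$ runs in order through the vertices and edges of the upper path, staying at each vertex for an open interval. Only vertices can repeat in a chain. Hence there are $t_1<\dots<t_n$ with $P^{y+t_ix}=F_i$, and this gives a witness.
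\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{products} and Lemmas \ref{polygon} and \ref{product}, all the listed polytopes are short and coherent. Apply Theorem \ref{general} and Corollary \ref{involution}.
\end{proof}

\begin{rem}
Two polygonal factors cannot be allowed in general. If a polygon $Q$ has a directed path with edges $E_1,E_2,E_3$, then the faces $E_j\times E_j$ form a chain of excess $0$ in $Q\times Q$. So, contrary to a remark in \cite{AP}, a product of short polytopes need not be short.
\end{rem}

\section{Shortness without coherence}

The conjecture of \cite{AP} asks for the conclusion of Theorem \ref{general} under shortness alone. It fails in dimension $4$. Let $P$ be the pyramid over the cube $[0,1]^3$ with apex $v$. Take $\ell=x_1+x_2+x_3$ on the cube and $\ell(v)=3/2$. Write $\mathbf 0$ and $\mathbf 1$ for the source and the sink, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ for the unit vectors. Consider the triangular faces
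\[
T_j=\operatorname{conv}(\mathbf 0,\mathbf e_j,v),\qquad
T'_j=\operatorname{conv}(v,\mathbf 1-\mathbf e_j,\mathbf 1).
\]

\begin{theo}
The pyramid $P$ is short, but $\Op_P$ is not a quadratic self-dual operad. The involutive property fails for $P$, even modulo $2$.
\end{theo}

\begin{proof}
Call a face \emph{large} if its dimension is at least $2$. A large face contains $v$ or a square of the cube, so $\ell$ takes the value $3/2$ on it. If $G\le G'$ are both large, it follows that $\max G=v=\min G'$. The large faces with sink $v$ are the $T_j$, and those with source $v$ are the $T'_j$. In particular, a chain has at most two large inputs.

Let $c$ be a nontrivial chain with output $F$. If $\dim F\le1$, then $e(c)>0$ by Corollary \ref{products}. If $F$ is an input, then the other inputs are vertices and $e(c)=n-1>0$. Otherwise
\[
e(c)=(\dim F-1)-\sum_j(\dim F_j-1)
\]
is positive as long as at most one input is large. If two inputs are large, they are triangles and $F$ contains $\mathbf 0$, $v$ and $\mathbf 1$. Then $F=P$ and $e(c)\ge3-2$. Thus $P$ is short.

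Now let $c=(T_1,[v,\mathbf 1];P)$, which has excess $2$. A factorization with one block has $d=(P;P)$. In a factorization with two blocks, both faces $G_1\le G_2$ contain $v$, so $\max G_1=v=\min G_2$. Hence $G_1=T_1$, and $G_2$ is $[v,\mathbf 1]$ or one of the three $T'_j$. There are five factorizations in all. So the coefficient of $t^2\,T_1\,[v,\mathbf 1]$ in $(f\circ I)^2(P)$ is odd.

Finally, in a quadratic presentation of $\Op_P$ the generators are the indecomposable chains. Exactly three tree monomials then compose to $c$, one for each $T'_j$, and they satisfy two independent relations. The quadratic dual has only one relation in this component, which therefore has dimension $2$. But every component of $\Op_P$ has dimension at most $1$.
\end{proof}

\end{document}
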